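# Dynamical tides in eccentric black hole–neutron star inspirals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eccentric tidal corrections in current post-Newtonian (PN) waveform models assume that the neutron star responds instantaneously. We remove this assumption at leading PN order. For any conservative linear quadrupolar response, we reduce the tidal corrections to the gravitational-wave fluxes to a single sum over orbital harmonics, valid at every bound eccentricity away from resonances. We obtain the leading dynamical-tide (8PN) coefficients of the frequency evolution, eccentricity evolution and periastron advance in closed form. They are exact in eccentricity and written in the variables of the pyEFPEHM model. The static and circular limits reproduce the known results. In relative terms, the finite mode frequency matters almost six times more for the eccentric part of the tidal phase than for its circular part. At the start of a recent equal-mass simulation, the dynamical eccentric term is already about as large as the leading adiabatic one. The results are analytic and have not been tested against numerical relativity.

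## I. Introduction

Evidence for eccentricity in the black hole–neutron star (BHNS) event GW200105 [1] has motivated waveform models that combine eccentricity with matter effects. Markin, Morrás and Dietrich [2] recently simulated low-mass eccentric BHNS mergers and added eccentric tidal terms to pyEFPEHM. For equal masses, these terms changed the late-inspiral phase by about 0.1 rad. They come from the adiabatic calculation of Refs. [3, 4], which has since been carried over to the effective-one-body formalism [5]. References [2] and [4] both identify dynamical tides as a missing ingredient.

For quasicircular orbits, dynamical tides are well studied [6–9]. Their first effect on the phase is at 8PN order [8, 9]. For eccentric orbits, the apsidal motion is known as a sum over harmonics [10], and resonance crossings have been treated in Refs. [11–13].

The closest earlier work is that of Yang [11]. He wrote the radiation involving the stellar quadrupole as a harmonic sum. For the back-reaction of the tide on the orbit, which changes the fluxes at the same order, he obtained an infinite linear system and solved it for small eccentricity. To our knowledge, this contribution has not been found explicitly at finite eccentricity, and the dynamical counterparts of the coefficients used in Ref. [2] are not available.

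Here we supply both. The main step is a formula for the change of the fluxes under a conservative perturbation that does not require solving for the perturbed orbit.

In Sec. II, we define the model. Section III contains the fluxes and the evolution equations. In Sec. IV, we estimate their effect for the binaries of Ref. [2], and we conclude in Sec. V. Appendices A–C give the derivations, and Appendix D gives the checks.

We set $G=c=M=1$, where $M=m_{\rm BH}+m_{\rm NS}$, and write $Q=m_{\rm BH}/m_{\rm NS}$ and $\nu=m_{\rm BH}m_{\rm NS}$. Energies and angular momenta of the binary are per unit reduced mass.

## II. Setup

### A. Binary model

The quadrupole of a nonrotating star responds to the tidal field as $\mathcal Q_{ij}=-\lambda(\omega)\mathcal E_{ij}$, with

$$\lambda(\omega)=\sum_\alpha\frac{\lambda_\alpha}{1-\omega^2/\omega_\alpha^2}.\tag{1}$$

This oscillator form also approximates the relativistic response well [14]. The results depend on the two combinations

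$$\mathcal A(\omega)=Q\,\lambda(\omega),\qquad \mathcal C(\omega)=(1+Q)\,\lambda(\omega).\tag{2}$$

For two neutron stars, the contributions of both bodies add.

For planar motion, a trace-free tensor has the components $X_2=X_{xx}-X_{yy}+2iX_{xy}$ and $X_0=X_{xx}+X_{yy}$, with $X_{ij}X_{ij}=\frac12|X_2|^2+\frac32X_0^2$. For $m=0,2$ we define

$$T_m=r^{-3}e^{im\phi},\qquad B_m=r^2e^{im\phi},\qquad c_0=\tfrac14,\quad c_2=\tfrac34 .$$

We also write $(\mathcal Q_2,\mathcal Q_0)=m_{\rm NS}(3q_2,q_0)$, $q_m=\sum_\alpha q_{\alpha m}$ and $\mu_\alpha=Q\lambda_\alpha$. The standard Lagrangian [6] becomes

$$\ell=\frac{\dot r^2+r^2\dot\phi^2}{2}+\frac1r+\frac32\sum_{\alpha,m}c_m\left[2\,{\rm Re}(\bar T_mq_{\alpha m})+\frac{|\dot q_{\alpha m}|^2/\omega_\alpha^2-|q_{\alpha m}|^2}{\mu_\alpha}\right].\tag{3}$$

With $J_m=B_m+3q_m/m_{\rm BH}$, the time-averaged quadrupole fluxes of energy and angular momentum are

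$$\mathcal F=\frac{2\nu^2}{15}\sum_mc_m\langle|\dddot J_m|^2\rangle,\qquad \mathcal G=\frac{2\nu^2}{15}\sum_mc_m\,m\,{\rm Im}\langle\ddot{\bar J}_m\dddot J_m\rangle .\tag{4}$$

We work to first order in $\lambda$ and use flux balance for the inspiral. We assume that the star carries no free oscillation and that no orbital harmonic is resonant with a mode.

### B. Secular evolution

Let $E$ and $L$ be the total energy and angular momentum, including those of the modes. Let $\varphi$ be the mean orbital phase and $\Omega=\dot\varphi$. We define

$$z=1+2EL^2,\qquad\beta=1-z,\qquad n=(-2E)^{3/2}.$$

Writing $\mathcal F=\frac{32}{5}\nu^2\Omega L^{-7}f$ and $\mathcal G=\frac{32}{5}\nu^2\Omega L^{-4}g$, flux balance reads

$$\frac{dE}{d\varphi}=-\frac{32\nu}{5}\frac{f}{L^7},\qquad\frac{dL}{d\varphi}=-\frac{32\nu}{5}\frac{g}{L^4}.\tag{5}$$

For point masses [15],

$$f_{\rm K}=1+\tfrac{73}{24}z+\tfrac{37}{96}z^2,\qquad g_{\rm K}=1+\tfrac78z.\tag{6}$$

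On the Kepler orbit with mean anomaly $l$, we expand $T_m=\sum_jT_{mj}e^{ijl}$, and likewise $B_m$. The coefficients are real. With $\mathcal A_j=\mathcal A(jn)$ and $\mathcal C_j=\mathcal C(jn)$, the driven tide is $q_m=\sum_j\mathcal A_jT_{mj}e^{ijl}$.

The frequencies follow from the radial action $2\pi I_r=\oint(\ell+E-L\dot\phi)\,dt$. At fixed $E$ and $L$, this integral is stationary among motions that close up to a rotation. Hence $\partial_EI_r=1/\omega_r$ and $\partial_LI_r=-\Omega/\omega_r$, where $\omega_r$ is the radial frequency.

By the same stationarity, the first-order change of $I_r$ is the integral of the tidal part of $\ell$ along the Kepler orbit. On the driven solution, that part averages to half the coupling term. Therefore $I_r+L=(-2E)^{-1/2}+\rho$, and

$$\rho=\frac{3}{2n}\sum_{m,j}c_m\mathcal A_jT_{mj}^2,\qquad k\equiv\frac{\Omega}{\omega_r}-1=-\partial_L\rho,\qquad\Omega=n(1+k-n\,\partial_E\rho).\tag{7}$$

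Rescaling lengths by $L^2$ and times by $L^3$ sets $L=1$ and replaces $\mathcal A(\omega)$ by $L^{-10}\mathcal A(\omega/L^3)$, and likewise for $\mathcal C$. We use these units in intermediate steps.

## III. Results

### A. Fluxes of a perturbed orbit

We split $f=f_{\rm K}+\delta f_{\rm orb}+\delta f_{\rm dir}$, and likewise $g$. The orbital part comes from the change of $B_m$. The direct part comes from the interference of $B_m$ with the stellar quadrupole.

Consider any conservative, rotationally invariant perturbation with radial acceleration $V/r$ and torque $\tau$. Let $h=r^2\dot\phi$ and $\varepsilon=\frac12(\dot r^2+r^2\dot\phi^2)-1/r$, and set $\delta h=h-L$ and $\delta\varepsilon=\varepsilon-E$. In terms of the true anomaly $v$, let $s=1+\sqrt z\cos v$ and $Y=\sqrt z\sin v$.

In Appendix A, we show that

$$\{12\,\delta f_{\rm orb},\ 4\,\delta g_{\rm orb}\}=\Big\langle P_h\,\delta h+P_\varepsilon\,\delta\varepsilon-\frac{\mathcal V}{s}V-\frac{Y\mathcal W}{s^2}\tau\Big\rangle_v .\tag{8}$$

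Here $\langle\cdot\rangle_v$ is the average over $v$ on the *unperturbed* orbit, $P_h=2\beta P'(\beta)-pP$ and $P_\varepsilon=-2P'(\beta)$. For the energy flux, $p=7$ and

$$\begin{aligned}P&=\tfrac18(425-366\beta+37\beta^2),\\ \mathcal V&=14s^4+\tfrac{23}{2}s^3-(\tfrac{61}{2}+8\beta)s^2+\tfrac{1039-111\beta}{8}s+\tfrac{425-673\beta}{8},\\ \mathcal W&=25s^4+\tfrac{37}{4}s^3+\tfrac{503}{12}s^2+(\tfrac{37}{4}\beta-\tfrac{425}{6})s+\tfrac{673}{6}\beta-\tfrac{1275}{4}.\end{aligned}\tag{9a}$$

For the angular-momentum flux, $p=4$ and

$$\begin{aligned}P&=\tfrac12(15-7\beta),\\ \mathcal V&=6s^2+(\tfrac{13}{2}-\beta)s+\tfrac{15}{2}-3\beta,\\ \mathcal W&=s^2+(\beta-\tfrac52)s+\beta-\tfrac{45}{2}.\end{aligned}\tag{9b}$$

### B. Arbitrary tidal response

The equations of motion and the conserved charges of Eq. (3) give

$$V=-9\sum_mc_m{\rm Re}(\bar T_mq_m),\qquad\tau=3\sum_mc_m\,m\,{\rm Im}(\bar T_mq_m),\tag{10}$$

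$$\begin{aligned}\delta h&=-3\sum_{\alpha,m}c_m\,m\,\frac{{\rm Im}(\bar q_{\alpha m}\dot q_{\alpha m})}{\mu_\alpha\omega_\alpha^2},\\ \delta\varepsilon&=\frac32\sum_{\alpha,m}c_m\Big[2\,{\rm Re}(\bar T_mq_{\alpha m})-\frac{|q_{\alpha m}|^2+|\dot q_{\alpha m}|^2/\omega_\alpha^2}{\mu_\alpha}\Big].\end{aligned}\tag{11}$$

With $\mathcal A_j'=\mathcal A'(jn)$, the time averages of Eq. (11) are

$$\langle\delta h\rangle=-\tfrac32\sum c_m\,m\,\mathcal A'_jT_{mj}^2,\qquad\langle\delta\varepsilon\rangle=\tfrac32\sum c_m(\mathcal A_j-jn\mathcal A_j')T_{mj}^2 .$$

To pass to averages over $v$, let $w=v-l$, which is periodic. Since $\dot v=s^2=n+\dot w$, integration by parts gives $\langle X\rangle_v=\langle X\rangle-\langle w\dot X\rangle/n$ for any periodic $X$.

We apply this with $\dot h=\tau$ and $\dot\varepsilon=s(YV+s\tau)$. Apart from the two time averages above, Eq. (8) is then linear in $q_m$. We define the real Fourier coefficients $Z_{mj}$ by

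$$\sum_jZ_{mj}e^{ijl}=T_m\Big\{3s(\mathcal V+P_\varepsilon wY)-im\big[Y\mathcal W+w(P_h+P_\varepsilon s^2)\big]\Big\}.\tag{12}$$

Parseval's identity gives our general result,

$$\boxed{\{12\,\delta f_{\rm orb},\,4\,\delta g_{\rm orb}\}=\frac32\sum_{m,j}c_mT_{mj}\Big[\mathcal A_j\Big(P_\varepsilon T_{mj}+\frac{2Z_{mj}}{n}\Big)-\mathcal A_j'\,(mP_h+jnP_\varepsilon)\,T_{mj}\Big].}\tag{13}$$

The direct part, of the kind obtained in Ref. [11], follows from Eq. (4):

$$\{\delta f_{\rm dir},\,\delta g_{\rm dir}\}=\frac1{8n}\sum_{m,j}c_m\,\{jn,\,m\}\,(jn)^5\,\mathcal C_jB_{mj}T_{mj}.\tag{14}$$

Equations (5), (7), (13) and (14) determine the inspiral with no expansion in eccentricity or frequency. The coefficients $T_{mj}$, $B_{mj}$ and $Z_{mj}$ depend only on $z$, so one table serves every equation of state. They are Fourier coefficients of analytic periodic functions and decay exponentially in $|j|$. The sums therefore converge for any finite set of nonresonant modes.

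### C. Coefficients at 8PN order

When the tidal field varies slowly compared with the modes, we expand

$$\mathcal A=\mathcal A_{\rm ad}+\mathcal A_{\rm dyn}\omega^2+\dots,\qquad\mathcal C=\mathcal C_{\rm ad}+\mathcal C_{\rm dyn}\omega^2+\dots\tag{15}$$

In the notation of Ref. [2], $16\mathcal A_{\rm ad}=\Lambda^{(2)}_{A,\rm av}$ and $16\mathcal C_{\rm ad}=\Lambda^{(2)}_{A,\rm av}+\Lambda^{(2)}_{B,\rm av}$. For a single $f$ mode, the dynamical coefficients are the adiabatic ones divided by $\omega_f^2$.

The dynamical terms are

$$\delta f=\frac{\mathcal A_{\rm dyn}f^{\mathcal A}+\mathcal C_{\rm dyn}f^{\mathcal C}}{L^{16}},\qquad\delta g=\frac{\mathcal A_{\rm dyn}g^{\mathcal A}+\mathcal C_{\rm dyn}g^{\mathcal C}}{L^{16}},\qquad\rho=\frac{\mathcal A_{\rm dyn}\,\hat\rho}{L^{15}}.$$

Appendix B shows that all five functions are polynomials:

$$\begin{aligned}f^{\mathcal A}&=\tfrac{2019}{8}+\tfrac{107787}{16}z+34188z^2+\tfrac{1767309}{32}z^3+\tfrac{32077857}{1024}z^4+\tfrac{11452203}{2048}z^5+\tfrac{873033}{4096}z^6,\\ g^{\mathcal A}&=\tfrac{1215}{8}+\tfrac{28377}{8}z+\tfrac{445761}{32}z^2+\tfrac{482265}{32}z^3+\tfrac{5033385}{1024}z^4+\tfrac{407799}{1024}z^5+\tfrac{1575}{512}z^6,\\ f^{\mathcal C}&=24+\tfrac{14055}{8}z+\tfrac{82593}{4}z^2+\tfrac{4390083}{64}z^3+\tfrac{4876263}{64}z^4+\tfrac{28756539}{1024}z^5+\tfrac{359037}{128}z^6+\tfrac{275625}{8192}z^7,\\ g^{\mathcal C}&=24+\tfrac{2151}{2}z+\tfrac{122877}{16}z^2+\tfrac{58149}{4}z^3+\tfrac{1030995}{128}z^4+\tfrac{286335}{256}z^5+\tfrac{36225}{2048}z^6,\\ \hat\rho&=\tfrac92\big(1+\tfrac{31}{2}z+\tfrac{255}{8}z^2+\tfrac{185}{16}z^3+\tfrac{25}{64}z^4\big).\end{aligned}\tag{16}$$

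The bracket in $\hat\rho$ is the polynomial familiar from weak tidal friction [16].

The pyEFPEHM model uses the time eccentricity $e$ and $y=\Omega^{1/3}/\sqrt{1-e^2}$. With $\mathcal D=(1-e^2)^{-3/2}d/dt$, its equations are [2]

$$\mathcal Dy=\nu y^9\sum_ia_iy^i,\qquad\mathcal De^2=-\nu y^8\sum_ib_iy^i,\qquad k=y^2\sum_ik_iy^i.\tag{17}$$

The adiabatic terms in Ref. [2] end at $a_{15}$, $b_{15}$ and $k_{12}$. The leading dynamical terms are

$$\begin{aligned}\tfrac5{32}a_{16}^{\rm dyn}={}&\mathcal A_{\rm dyn}\Big[\tfrac{1905}{2}+\tfrac{110927}{16}e^2+\tfrac{262805}{16}e^4+\tfrac{558033}{32}e^6+\tfrac{5730547}{1024}e^8+\tfrac{205913}{512}e^{10}+\tfrac{1575}{512}e^{12}\Big]\\ &-\frac{\mathcal A_{\rm dyn}}{\sqrt{1-e^2}}\Big[\tfrac{1023}{2}+\tfrac{18651}{16}e^2-\tfrac{3927}{32}e^4+\tfrac{311793}{128}e^6+\tfrac{577605}{512}e^8-\tfrac{260115}{512}e^{10}-\tfrac{2175}{256}e^{12}\Big]\\ &+\mathcal C_{\rm dyn}\,g^{\mathcal C}(e^2),\end{aligned}\tag{18a}$$

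$$\begin{aligned}\tfrac5{32}b_{16}^{\rm dyn}={}&e^2\mathcal A_{\rm dyn}\Big[296+\tfrac{620727}{32}e^2+\tfrac{2125121}{32}e^4+\tfrac{4197157}{64}e^6+\tfrac{18866169}{1024}e^8+\tfrac{1194125}{1024}e^{10}+\tfrac{1575}{256}e^{12}\Big]\\ &+e^2\sqrt{1-e^2}\,\mathcal A_{\rm dyn}\Big[\tfrac{11873}{2}+\tfrac{751221}{32}e^2+\tfrac{2137037}{64}e^4+\tfrac{3092225}{256}e^6-\tfrac{78315}{64}e^8-\tfrac{7025}{256}e^{10}\Big]\\ &+e^2\mathcal C_{\rm dyn}\Big[\tfrac{5643}{4}+\tfrac{224703}{8}e^2+\tfrac{3951207}{32}e^4+\tfrac{10582299}{64}e^6+\tfrac{35859159}{512}e^8+\tfrac{7999047}{1024}e^{10}+\tfrac{420525}{4096}e^{12}\Big],\end{aligned}\tag{18b}$$

$$k_{14}^{\rm dyn}=\mathcal A_{\rm dyn}\Big[207+\tfrac{2961}{2}e^2+1890e^4+\tfrac{15435}{32}e^6+\tfrac{1575}{128}e^8\Big].\tag{18c}$$

They hold for $0\le e<1$ and can be added directly to the existing coefficients.

For $e>0$, infinitely many $T_{mj}$ are nonzero, because $r^{-3}$ is singular at complex $l$. The coefficient of $\omega_f^{-2i}$ in $\rho$ is a sum of nonnegative terms proportional to $j^{2i}T_{mj}^2$, so this series has zero radius of convergence. Equation (13) is needed once the harmonics that carry appreciable power approach $\omega_f$.

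### D. Moderate eccentricities

For small eccentricity, the full frequency dependence can be kept explicitly. This is the regime of Ref. [11], with which we compare in Appendix D.

We use $x=\Omega^{2/3}$ and the action eccentricity $e_I^2=1-L^2/N^2$, where $N=I_r+L$. Let $\Theta=\omega\,\partial_\omega$ act on the response before it is evaluated at $\omega=j\Omega$, and define

$$S_0=\tfrac14(\mathcal A_0+3\mathcal A_2),\qquad S_1=\tfrac1{16}(12\mathcal A_0+21\mathcal A_1-60\mathcal A_2+147\mathcal A_3).$$

Appendix C gives

$$\begin{aligned}\frac{d\ln x}{d\varphi}&=\frac{64\nu}{5}x^{5/2}\Big[1+\tfrac{157}{24}e_I^2+x^5(\mathcal X_0+e_I^2\mathcal X_1)+O(e_I^4)\Big],\\ \frac{d\ln e_I^2}{d\varphi}&=-\frac{32\nu}{5}x^{5/2}\Big[\tfrac{19}{3}+x^5\mathcal Y+O(e_I^2)\Big],\end{aligned}\tag{19}$$

where

$$\begin{aligned}\mathcal X_0={}&\tfrac32(44+21\Theta+3\Theta^2)S_0+6\mathcal C_2,\\ \mathcal X_1={}&\tfrac{5547}{32}\mathcal A_0+\tfrac{14135+1593\Theta+756\Theta^2}{128}\mathcal A_1+\tfrac{1858+4722\Theta+333\Theta^2}{64}\mathcal A_2\\ &+\tfrac{98945+19943\Theta+5292\Theta^2}{128}\mathcal A_3+\tfrac3{64}\mathcal C_1-30\,\mathcal C_2+\tfrac{15309}{64}\mathcal C_3,\\ \mathcal Y={}&\tfrac{493}{8}\mathcal A_0+\tfrac{2895-660\Theta}{32}\mathcal A_1-\tfrac{1809-9\Theta}{8}\mathcal A_2+\tfrac{20265-2156\Theta}{32}\mathcal A_3\\ &-\tfrac{15}{32}\mathcal C_1-6\,\mathcal C_2+\tfrac{5103}{32}\mathcal C_3 .\end{aligned}\tag{20}$$

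The eccentric terms are dominated by the response at $3\Omega$. They are therefore poorly captured by inserting the circular-orbit response at $2\Omega$ into the adiabatic coefficients.

## IV. Effect on the inspiral phase

Individual coefficients depend on how the eccentricity is defined, so we compare terms in the phase. Under Eq. (15), the functions in Eq. (20) split into adiabatic and dynamical parts. These multiply $x^{\sigma/2}$ in Eq. (19), with $\sigma=10$ and $16$, respectively.

Let $\bar e^2\propto x^{-19/6}$ be the point-mass solution of Eq. (19). Each part changes $e_I^2/\bar e^2$ by $-x^{\sigma/2}(\mathcal Y-\frac{19}{3}\mathcal X_0)/\sigma$. It follows that

$$\frac{d\varphi}{d\ln x}=\frac{5}{64\nu x^{5/2}}\Big[1-\tfrac{157}{24}\bar e^2-\sum_{\sigma=10,16}x^{\sigma/2}(\mathcal X_0+\bar e^2\,\Xi)\Big],\tag{21}$$

with

$$\Xi=\mathcal X_1-\tfrac{157}{12}\mathcal X_0-\tfrac{157}{24\sigma}\big(\mathcal Y-\tfrac{19}{3}\mathcal X_0\big).$$

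A tidal redefinition of the eccentricity leaves $\Xi$ unchanged. The coefficients are

$$\begin{aligned}\mathcal X_0^{\rm ad}&=66\,\mathcal A_{\rm ad}+6\,\mathcal C_{\rm ad},&\Xi^{\rm ad}&=\tfrac{24943}{192}\mathcal A_{\rm ad}+\tfrac{2665}{48}\mathcal C_{\rm ad},\\ \mathcal X_0^{\rm dyn}&=441\,\mathcal A_{\rm dyn}+24\,\mathcal C_{\rm dyn},&\Xi^{\rm dyn}&=\tfrac{1557055}{256}\mathcal A_{\rm dyn}+\tfrac{1849697}{1536}\mathcal C_{\rm dyn}.\end{aligned}\tag{22}$$

For $Q=1$ and a single mode, the ratio of the dynamical to the adiabatic term is $6.27\,(\Omega/\omega_f)^2$ in the circular part and $35.2\,(\Omega/\omega_f)^2$ in the eccentric part.

Table I evaluates these ratios at the reference frequency of Ref. [2], $\Omega/\pi=0.0087$, which lies near the beginning of those simulations. We adopt $\omega_f/2\pi=1.9$ kHz as an illustrative value for their SLy star.

**Table I.** Ratio of the 8PN dynamical term to the leading adiabatic term in Eq. (21).

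| $Q$ | GW frequency | $\Omega/\omega_f$ | Circular part | Eccentric part |
|---|---|---|---|---|
| 1 | 632 Hz | 0.166 | 0.17 | 0.97 |
| 2 | 421 Hz | 0.111 | 0.08 | 0.45 |
| 3 | 316 Hz | 0.083 | 0.04 | 0.26 |

For equal masses, the two eccentric terms are already about equal, and their ratio grows as $\Omega^2$. Higher orders in frequency also matter. At the same point, $\mathcal X_1/\lambda(0)$ is about 1500 for an adiabatic tide, 1950 with the 8PN term, and 2200 with the full Eq. (20).

The 0.1 rad of Ref. [2] includes higher PN orders and depends on a waveform alignment. We therefore do not convert these ratios into a correction to that number.

## V. Conclusion

We have extended the leading-order eccentric tidal evolution from a static response to an arbitrary conservative linear response, at any bound eccentricity. Equation (13) gives the back-reaction contribution to the fluxes explicitly, and Eq. (18) gives the 8PN dynamical coefficients in a form ready for use. For equal-mass BHNS systems, the adiabatic approximation omits an eccentric term comparable to the leading one it keeps.

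The calculation does not include relative PN corrections, such as the redshift of the mode and the shift of the sidebands by relativistic precession. These can be appreciable in the late inspiral. It also omits stellar spin, dissipation, nonlinear tides and the relativistic running of the $\omega^2$ coefficient [9]. Near a resonance, it must be supplemented by a crossing calculation such as those of Refs. [11, 12]. Whether the new terms improve the agreement with the simulations of Ref. [2] remains to be tested.

## Appendix A: Flux kernels

In this appendix, $s=h^2/r$, $Y=h\dot r$ and $\beta=-2\varepsilon h^2$ are osculating quantities. They satisfy $Y^2=2s-s^2-\beta$ and $\dot\phi=s^2/h^3$.

We split $d/dt=D_0+D_1$. The Kepler flow is $D_0=\dot\phi\,\partial_v$, with $\partial_vs=-Y$, $\partial_vY=s-1$ and $\partial_v\phi=1$. The perturbation acts as

$$hD_1(h,\,s,\,Y,\,\beta)=\big(h\tau,\ 2s\tau,\ sV+Y\tau,\ 2(\beta-s^2)\tau-2sYV\big).\tag{A1}$$

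Write $D_0^iB_m=h^{4-3i}e^{im\phi}\mathcal B_{mi}$. Then $\mathcal B_{m0}=s^{-2}$ and $\mathcal B_{m,i+1}=s^2(\partial_v+im)\mathcal B_{mi}$, where the $i$ in $im$ is the imaginary unit. This gives

$$\begin{aligned}\mathcal B_{22}&=2[(Y+is)^2-s],&\mathcal B_{02}&=2(Y^2+s^2-s),\\ \mathcal B_{23}&=-2s^2(Y+4is),&\mathcal B_{03}&=-2s^2Y,\\ \mathcal B_{24}&=2s^3(7s^2+s+2Y^2+10isY),&\mathcal B_{04}&=2s^3(2Y^2-s^2+s).\end{aligned}\tag{A2}$$

To first order, $\ddot B_m=D_0^2B_m+d_{m1}$ and $\dddot B_m=D_0^3B_m+d_{m2}+\dot d_{m1}$, where $d_{m1}=D_1D_0B_m$ and $d_{m2}=D_1D_0^2B_m$:

$$\begin{aligned}d_{21}&=2e^{2i\phi}(V+i\tau),&d_{22}&=4h^{-3}se^{2i\phi}(Y+is)(V+i\tau),\\ d_{01}&=2V,&d_{02}&=4h^{-3}s(YV+s\tau).\end{aligned}$$

We insert these in Eq. (4) and integrate $\dot d_{m1}$ by parts. The part of the fluxes due to $B_m$ is

$$\begin{aligned}\frac{\mathcal F}{\nu^2}&=\frac8{15}\Big\langle\frac{\dot\phi}{h^7}(11s^4+2s^3-\beta s^2)-\frac{s^3}{h^8}\big[(14s^2+18s-8\beta)V+25sY\tau\big]\Big\rangle,\\ \frac{\mathcal G}{\nu^2}&=\frac85\Big\langle\frac{\dot\phi}{h^4}(3s^3+\beta s)-\frac{s}{h^5}\big[s(7s-\beta)V-Y(2s-\beta)\tau\big]\Big\rangle.\end{aligned}\tag{A3}$$

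The first term in each line must still be averaged over the perturbed orbit. To do so, we extract a total derivative, as is done for Schott terms. For integer $a\ge0$,

$$\partial_v(Ys^a)=(a+1)s^{a+1}-(2a+1)s^a+a\beta s^{a-1}.\tag{A4}$$

Repeated use of this identity writes the first polynomial in each line of Eq. (A3) as $P(\beta)+\partial_v(Y\Sigma)$. Here $P$ is given in Eq. (9), and

$$\begin{aligned}\Sigma_{\mathcal F}&=\tfrac1{24}\big[66s^3+170s^2+(425-111\beta)s+1275-673\beta\big],\\ \Sigma_{\mathcal G}&=s^2+\tfrac52s+\tfrac{15}{2}-\beta .\end{aligned}$$

The function $h^{-p}Y\Sigma$ is periodic on the perturbed orbit, so $\langle D_0(h^{-p}Y\Sigma)\rangle=-\langle D_1(h^{-p}Y\Sigma)\rangle$. By Eq. (A1),

$$h^{p+1}D_1(h^{-p}Y\Sigma)=sV\big(\Sigma-2Y^2\partial_\beta\Sigma\big)+Y\tau\big[(1-p)\Sigma+2s\,\partial_s\Sigma+2(\beta-s^2)\partial_\beta\Sigma\big].$$

Adding this to the explicit force terms of Eq. (A3) gives $s\mathcal VV+Y\mathcal W\tau$, with the kernels of Eq. (9).

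The remaining term is $\langle\dot\phi\,h^{-p}P(-2\varepsilon h^2)\rangle$. We expand it about $h=L=1$ and $\varepsilon=E$ and use $\langle\dot\phi\rangle=\Omega$. The result is $\Omega\,[P+\langle P_h\delta h+P_\varepsilon\delta\varepsilon\rangle_v]$.

All corrections are now explicitly of first order and can be evaluated on the Kepler orbit, where $\langle X\rangle=\Omega\langle X/s^2\rangle_v$. This proves Eq. (8).

## Appendix B: Derivation of the 8PN coefficients

### 1. Fluxes

At order $\omega^2$, and per unit $\mathcal A_{\rm dyn}$,

$$q_m=-\ddot T_m=s^5e^{imv}\big[(15+m^2)s^2-27s+12\beta+8imsY\big].$$

Equations (10) and (11) become

$$V=-27s^8(6s^2-9s+4\beta),\quad\tau=72s^9Y,\quad\delta h=-9s^8,\quad\delta\varepsilon=-\tfrac92s^8(3Y^2+s^2).\tag{B1}$$

By Eq. (A4), $\langle\delta\varepsilon\rangle_v=\langle\frac32s^9-6s^{10}\rangle_v$. Equation (8) then gives

$$\begin{aligned}12f^{\mathcal A}=\Big\langle s^7\Big[&4068s^6-4473s^5-\tfrac{8067}{2}s^4+\tfrac{38295}{2}s^3-\tfrac{80493}{2}s^2+46788s-18222\\ &-z\big(2016s^4+\tfrac{9525}{4}s^3-\tfrac{44355}{8}s^2+\tfrac{77943}{8}s-\tfrac{38463}{2}\big)\\ &-z^2\big(864s^2+\tfrac{5661}{8}s+\tfrac{2019}{2}\big)\Big]\Big\rangle_v,\\ 4g^{\mathcal A}=\Big\langle s^7\Big[&1044s^4-861s^3-1209s^2+\tfrac{5391}{2}s-1062\\ &+z(90s^3-405s^2-972s+1314)-z^2(36s+252)\Big]\Big\rangle_v .\end{aligned}$$

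Equation (7) gives $\hat\rho=\frac92\langle s^6(3Y^2+s^2)\rangle_v$.

For the direct part, we move the time derivatives in Eq. (4) onto $B_m$:

$$f^{\mathcal C}=\tfrac18\sum_mc_m{\rm Re}\langle s^{-2}e^{-imv}\bar{\mathcal B}_{m6}\ddot T_m\rangle_v,\qquad g^{\mathcal C}=-\tfrac3{16}{\rm Im}\langle s^{-2}e^{2iv}\mathcal B_{25}\ddot{\bar T}_2\rangle_v .$$

Continuing the recurrence of Appendix A,

$$\begin{aligned}\mathcal B_{25}={}&-2s^4Y(45s^2+20s-6\beta)+8is^5(15s^2-20s+9\beta),\\ \mathcal B_{26}={}&-2s^5\big[435s^4-625s^3+(312\beta-220)s^2+154\beta s-24\beta^2\big]\\ &-4is^6Y(255s^2-220s+84\beta),\\ \mathcal B_{06}={}&2s^5\big[105s^4-315s^3+(220+120\beta)s^2-154\beta s+24\beta^2\big].\end{aligned}$$

Hence

$$\begin{aligned}f^{\mathcal C}&=\Big\langle s^8\big[-\tfrac{315}{4}s^6+\tfrac{1695}{4}s^5-(\tfrac{1995}{2}+135\beta)s^4+(1485+474\beta)s^3-\tfrac{3399}{2}\beta s^2+624\beta^2s-72\beta^3\big]\Big\rangle_v,\\ g^{\mathcal C}&=\tfrac32\Big\langle s^8\big[105s^4-505s^3+(700+195\beta)s^2-611\beta s+132\beta^2\big]\Big\rangle_v .\end{aligned}$$

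Equation (16) follows from $\langle s^a\rangle_v=\sum_b\binom{a}{2b}\binom{2b}{b}(z/4)^b$.

### 2. Change of variables

We treat the adiabatic ($\sigma=10$) and dynamical ($\sigma=16$) terms together, with $\rho=L^{1-\sigma}\hat\rho(z)$ and primes denoting $d/dz$. Equation (7) gives $k=L^{-\sigma}\hat k$, where

$$\hat k=(\sigma-1)\hat\rho+2\beta\hat\rho'.$$

This is Eq. (18c) for $\sigma=16$.

The radial equation at $L=1$ is $\dot r^2=2E+2/r-1/r^2+\Delta$. Here $\Delta=2\delta\varepsilon-2s^2\delta h$ is a polynomial in $1/r$ without constant term. Parametrize $r$ by the eccentric anomaly $u$ between the turning points $r_\pm$. Then $dt=r\,\Pi(1/r)\,du/\sqrt{-2E}$, where, to first order, $\Pi$ is a polynomial with $\Pi(0)=1$.

The nonconstant terms of $\Pi$ integrate to multiples of $u$, $v$ and sines of multiples of $v$. The time eccentricity, which is the coefficient of $-\sin u$ in the Kepler equation [3], is therefore

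$$e=\frac{\omega_r\,(r_+-r_-)}{2\sqrt{-2E}} .$$

At the turning points, $s_\pm=1\pm\sqrt z$, and $\Delta=3s^6$ in the adiabatic case or $9s^{10}$ in the dynamical case. The half-difference $(r_+-r_-)/2$ shifts by $\sum_\pm\Delta(s_\pm)/(4\sqrt z\,s_\pm^2)$. Thus $e^2=z+\zeta L^{-\sigma}$ and $y=L^{-1}(1+\alpha L^{-\sigma})$, with

$$\zeta=\frac\beta2\sum_\pm\frac{\Delta(s_\pm)}{s_\pm^2}-4z\beta^{3/2}\hat\rho',\qquad\alpha=\frac{\hat k-2\beta^{3/2}\hat\rho'}{3}+\frac{\zeta}{2\beta}.\tag{B2}$$

Equation (5) implies $dz/d\varphi=-\frac{32}{5}\nu L^{-5}\hat b$, where $\hat b=2(f-\beta g)$ and $\hat b_{\rm K}=\frac{19}{3}z+\frac{121}{48}z^2$. Since $\mathcal D=y^3d/d\varphi$, the chain rule gives

$$\begin{aligned}\tfrac5{32}a_\sigma&=\delta g+(\sigma-5)\alpha g_{\rm K}-\alpha'\hat b_{\rm K}-\zeta g_{\rm K}',\\ \tfrac5{32}b_\sigma&=2(\delta f-\beta\,\delta g)-\zeta(\sigma g_{\rm K}+\hat b_{\rm K}')+(\zeta'-5\alpha)\hat b_{\rm K},\end{aligned}\tag{B3}$$

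evaluated at $z=e^2$ and $L=1$. The terms in $\alpha$ and $\zeta$ contribute only to the coefficient of $\mathcal A$. For $\sigma=16$,

$$\begin{aligned}\zeta&=9\beta(1+28z+70z^2+28z^3+z^4)-4z\beta^{3/2}\hat\rho',\\ \alpha&=\tfrac{147}{2}+\tfrac{1239}{2}z+945z^2+\tfrac{9177}{32}z^3+\tfrac{1101}{128}z^4-\tfrac23\sqrt\beta\,(1+2z)\hat\rho'.\end{aligned}$$

Substitution in Eq. (B3) yields Eqs. (18a) and (18b).

## Appendix C: Small-eccentricity expansion

To the required order, $\beta^{-3}T_{mm}=\beta^2B_{mm}=1+(\frac32-m^2)z$. The sidebands are $T_{m,m\pm1}=(\frac32\pm m)\sqrt z$ and $B_{m,m\pm1}=(-1\pm m)\sqrt z$. These give $\rho=\frac32\beta^{9/2}(S_0+zS_1)$.

With $w=2Y+O(z)$, the brace in Eq. (12) is $K_0+\sqrt z\,(K_+e^{iv}+K_-e^{-iv})$. Its second harmonics do not contribute at $O(z)$. The coefficients are

$$\begin{aligned}&\text{energy:}&K_0&=216+\tfrac{3405}{4}z,&K_\pm&=\tfrac{1209}{4}\pm180m,\\ &\text{angular momentum:}&K_0&=48+\tfrac{273}{4}z,&K_\pm&=\tfrac{201}{4}\pm27m.\end{aligned}$$

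Equation (13) gives $12\,\delta f_{\rm orb}=\beta^{9/2}(F_0+zF_1)$ and $4\,\delta g_{\rm orb}=\beta^{9/2}(G_0+zG_1)$, where

$$\begin{aligned}F_0&=(\tfrac{1515}{2}+126\Theta)S_0,\qquad G_0=(\tfrac{309}{2}+24\Theta)S_0,\\ F_1&=\tfrac{11193}{8}\mathcal A_0+(\tfrac{6957}{4}-\tfrac{1773}{32}\Theta)\mathcal A_1-(\tfrac{28701}{8}+144\Theta)\mathcal A_2+(\tfrac{48699}{4}+\tfrac{13965}{32}\Theta)\mathcal A_3,\\ G_1&=\tfrac{3213}{16}\mathcal A_0+(\tfrac{5121}{16}-\tfrac{27}{32}\Theta)\mathcal A_1-\tfrac{12969+1125\Theta}{16}\mathcal A_2+(\tfrac{35847}{16}+\tfrac{3675}{32}\Theta)\mathcal A_3 .\end{aligned}$$

In action variables, $E=-\frac12N^{-2}-\frac32N^{-12}(S_0+e_I^2S_1)$. Therefore

$$z=e_I^2-3x^5(1-e_I^2)(S_0+e_I^2S_1),\qquad\Omega=N^{-3}\big[1+x^5(W_0+e_I^2W_1)\big],$$

with $W_0=\frac92(4+\Theta)S_0$ and $W_1=\frac32(13+3\Theta)S_1$. At $e_I=0$, $\omega_r=\Omega(1-3x^5S_1)$.

Adding Eq. (14), we have $g=g_{\rm K}(e_I^2)+x^5(\tilde g_0+e_I^2\tilde g_1)$, and likewise for $f$:

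$$\begin{aligned}\tilde g_0&=6(6+\Theta)S_0+6\mathcal C_2,\qquad\tilde f_0=\tilde g_0+W_0,\\ \tilde g_1&=\tfrac14G_1+\tfrac18G_0-\tfrac{21}{8}(S_1-S_0)+\tfrac9{32}\mathcal C_1-42\,\mathcal C_2+\tfrac{5103}{32}\mathcal C_3,\\ \tilde f_1&=\tfrac1{12}F_1+\tfrac1{24}F_0-\tfrac{73}{8}S_1+\tfrac{109}{16}S_0+\tfrac3{64}\mathcal C_1-51\,\mathcal C_2+\tfrac{15309}{64}\mathcal C_3 .\end{aligned}$$

The relation $\omega_r\,dI_r=dE-\Omega\,dL$ gives

$$\frac{d\ln I_r}{d\varphi}=-\frac{32\nu}{5L^5}\,\frac{22}{3}\Big[1+x^5\big(\tfrac3{11}\mathcal I-W_0+3S_1\big)\Big],\qquad\mathcal I=\tilde f_1-\tilde g_1+\tfrac32\tilde g_0-W_1+\tfrac58W_0 .$$

Finally, we differentiate $e_I^2\simeq2I_r/L$ and

$$\ln x=-2\ln L+\ln(1-e_I^2)+\tfrac23x^5(W_0+e_I^2W_1).$$

This gives

$$\begin{aligned}\mathcal Y&=2\mathcal I+22S_1-\tilde g_0-\tfrac{161}{9}W_0,\qquad\mathcal X_0=\tilde g_0+(\tfrac53+\Theta)W_0,\\ \mathcal X_1&=\tilde g_1+\tfrac52\tilde g_0+\tfrac12\mathcal Y+(\Theta-\tfrac49)W_1+(\tfrac{1165}{72}+\tfrac{157}{24}\Theta)W_0,\end{aligned}$$

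which is Eq. (20).

## Appendix D: Consistency checks

**Static limit.** Here $V=-9s^6$, $\delta\varepsilon=\frac32s^6$, $\tau=\delta h=0$ and $\hat\rho=\frac32(1+3z+\frac38z^2)$. The coefficients of $\mathcal A_{\rm ad}$ and $\mathcal C_{\rm ad}$ are

$$\begin{aligned}f^{\mathcal A}_{\rm ad}&=\tfrac{505}{8}+\tfrac{11089}{16}z+\tfrac{84129}{64}z^2+\tfrac{9385}{16}z^3+\tfrac{46385}{1024}z^4,\\ g^{\mathcal A}_{\rm ad}&=\tfrac{309}{8}+\tfrac{2511}{8}z+\tfrac{21195}{64}z^2+\tfrac{1905}{32}z^3+\tfrac{45}{64}z^4,\\ f^{\mathcal C}_{\rm ad}&=6+\tfrac{633}{4}z+\tfrac{10107}{16}z^2+\tfrac{18825}{32}z^3+\tfrac{31065}{256}z^4+\tfrac{675}{256}z^5,\\ g^{\mathcal C}_{\rm ad}&=6+\tfrac{351}{4}z+\tfrac{2745}{16}z^2+\tfrac{1905}{32}z^3+\tfrac{495}{256}z^4.\end{aligned}$$

With $\sigma=10$, Appendix B reproduces $a_{10}^{\rm T}$, $b_{10}^{\rm T}$ and $k_8^{\rm T}$ of Ref. [2] exactly, including the terms with $\sqrt{1-e^2}$.

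**Torque kernels.** The static limit does not test $\mathcal W$. Shifting $\phi\to\phi+\chi(v)$ on a Kepler orbit corresponds to $\delta h=\chi'$, $\delta\varepsilon=s^2\chi'$, $V=-2s^2\chi'$ and $\tau=s^2\chi''$. Equation (8) then gives

$$\langle\chi'(153s^5-165s^4+84\beta s^3)\rangle_v,\qquad\langle\chi'(15s^3+10s^2-6\beta s)\rangle_v .$$

Inserting $\delta B_2=2i\chi B_2$ directly in Eq. (4) gives the same expressions for every periodic $\chi$ and every eccentricity.

**Circular limit.** The flux is corrected by the factor $1+x^5(12S_0+6\mathcal C_2)$, as in Ref. [6]. Also, $\mathcal X_0^{\rm dyn}\propto155-147m_{\rm NS}$, which is the mass dependence found in Ref. [8].

**Overlap of the two expansions.** At small eccentricity, the dynamical relation between the eccentricities is $e^2=e_I^2(1-162\mathcal A_{\rm dyn}x^8)$. With it, the $\omega^2$ part of Eq. (20) agrees with Eq. (18). For example,

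$$\mathcal Y^{\rm dyn}=\tfrac{7281}{2}\mathcal A_{\rm dyn}+\tfrac{5643}{4}\mathcal C_{\rm dyn},\qquad\tfrac{7281}{2}+16\cdot162=296+\tfrac{11873}{2}.$$

**Epicyclic solution.** This check does not use Eq. (8). Scale $\Omega$ to 1 and take

$$r=r_0(1-\epsilon\cos\omega_rt),\qquad\phi=t+2\epsilon(1+\gamma)\sin\omega_rt .$$

Stationarity of the averaged Lagrangian gives $\omega_r=1-3S_1$ and

$$\begin{aligned}\gamma&=\tfrac1{16}(36\mathcal A_0+45\mathcal A_1-36\mathcal A_2+315\mathcal A_3),\\ r_0^3&=(1+9S_0)\big[1+\epsilon^2(\tfrac32+12S_1)\big],\\ e_I^2&=\epsilon^2\big[1-15S_1+4\gamma+\tfrac1{16}\Theta(45\mathcal A_1-18\mathcal A_2+147\mathcal A_3)\big].\end{aligned}$$

Summing the fluxes of the central line and the sidebands reproduces every coefficient of $\mathcal A_j$ in $\tilde g_1$ and $\mathcal I$.

**Comparison with Ref. [11].** For one mode, let $\xi=\Omega^2/\omega_f^2$. At fixed mean orbital angular momentum, our relative shift of the radial frequency is

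$$x^5(18S_0-3S_1)=-\frac92\mathcal A_{\rm ad}x^5\,\frac{1+20\xi-18\xi^2+18\xi^3}{(1-\xi)(1-4\xi)(1-9\xi)} .$$

Equation (III.22) of the arXiv version of Ref. [11] has the numerator $1-12\xi-10\xi^2+18\xi^3$. The two agree for a static tide. Their difference is exactly the effect of reversing the sign of the oscillating torque

$$\tau=\tfrac94\sqrt z\,(\mathcal A_1-8\mathcal A_2+7\mathcal A_3)\sin l .$$

Our sign satisfies $\tau=d(\delta h)/dt$ with $\delta h$ from Eq. (11), as conservation of the total angular momentum requires.

## References

[1] G. Morras, G. Pratten and P. Schmidt, arXiv:2503.15393.

[2] I. Markin, G. Morrás and T. Dietrich, arXiv:2610.21560.

[3] Q. Henry and A. Heffernan, arXiv:2512.06489.

[4] Q. Henry, arXiv:2601.01794.

[5] T. Jain and R. Gamba, arXiv:2612.49231.

[6] É. É. Flanagan and T. Hinderer, Phys. Rev. D **77**, 021502 (2008).

[7] J. Steinhoff, T. Hinderer, A. Buonanno and A. Taracchini, Phys. Rev. D **94**, 104028 (2016).

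[8] P. Schmidt and T. Hinderer, Phys. Rev. D **100**, 021501 (2019).

[9] T. Apostolidis, V. De Luca, L. Gualtieri, T. Katagiri, P. Pani and L. Santoni, arXiv:2606.19446.

[10] P. Smeyers and B. Willems, Astron. Astrophys. **373**, 173 (2001).

[11] H. Yang, arXiv:1904.11089.

[12] M. Vick and D. Lai, arXiv:1906.08780.

[13] J. Takátsy, L. Zwick, P. Saini and J. Samsing, arXiv:2602.15111.

[14] Y. Gao and J. Steinhoff, arXiv:2611.14243.

[15] P. C. Peters, Phys. Rev. **136**, B1224 (1964).

[16] P. Hut, Astron. Astrophys. **99**, 126 (1981).
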